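# Finite type invariants of Brunnian links beyond degree 2n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habiro and Meilhan proved that a finite type invariant of degree 2n restricts, on (n+1)-component Brunnian links, to a quadratic form in the Milnor invariants of length n+1. We determine the restrictions of all rational invariants of degree less than 3n. In this range, a restriction is a quadratic form in Milnor numbers exactly when it is invariant under concordance of Brunnian string links. This is automatic in degree 2n and can fail from degree 2n+1 on. In every degree, we compute the extremal part of the Kontsevich integral of a Brunnian link from its Milnor numbers, and we characterize the polynomials in Milnor link-homotopy invariants that extend to finite type invariants.

## 1. Introduction

Throughout, n ≥ 2 and coefficients are rational. Links in S³ are oriented, with components indexed by I = {0,…,n}, and U is the unlink. A link is *Brunnian* if all its proper sublinks are trivial. An invariant has *degree ≤ d* if it vanishes on singular links with d+1 double points.

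Let R_d be the space of functions on Brunnian links that are restrictions of invariants of degree ≤ d.

### 1.1. Known results

- R_{2n−1} consists of the constants (Habiro [H]; Miyazawa–Yasuhara [MY]).
- If f has degree ≤ 2n, then on Brunnian links f(L) − f(U) is a quadratic form in the Milnor invariants μ_σ(L) = μ̄_L(σ(1),…,σ(n−1),n,0), for σ ∈ S_{n−1} (Habiro–Meilhan [HM1]).
- R_{2n}/R_{2n−1} is dual to the space A^c_{n−1}(∅) of connected trivalent diagrams of degree n−1 (Habiro–Meilhan [HM2]).
- The first two results extend to links whose k-component sublinks are trivial (Meilhan–Seida–Yasuhara [MSY, Appendix A]). That appendix prints the degree as 2k+1 and quotes [HM1] with the same shift by one. In our convention it must be read as 2k, as Theorem A shows.

These results stop at the first nontrivial degree. I know of no earlier description of R_d for d > 2n.

### 1.2. Notation

**Milnor numbers.** A *bottom tangle* T = T_0 ∪ … ∪ T_n consists of oriented arcs in a cube. Their endpoints, or *feet*, lie in a row on the bottom face, and the two feet of each arc are adjacent. Joining each pair of feet gives the closure T̂. Bottom tangles are equivalent to string links (see §2). We call T *Brunnian* if deleting any arc leaves a trivial tangle.

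Take a base point at the front of the bottom face. Let y_j be the positive meridian at the initial foot of T_j, reached from the front. If T∖T_i is trivial, then T_i represents an element w_i(T) of the free group on the y_j, j ≠ i. The Magnus coefficients of w_i(T) are the Milnor numbers μ_T(j_1…j_e i) with j_1,…,j_e ≠ i; these have *length* e+1. Put

$$\lambda_i(T)=\log E(w_i(T)),\qquad\text{where } E(y_j)=e^{X_j}.$$

This is a Lie series in the X_j, j ≠ i.

**Diagrams.** A *diagram* with colours in a set S is a vertex-oriented unitrivalent graph whose legs (univalent vertices) are coloured by S. Its degree is half its number of vertices. Suppose it has degree e, c components, first Betti number b, and k_i legs of colour i. With |k| = Σk_i, we have

$$e=|k|-c+b.\tag{1}$$

Let B(S) be the algebra of diagrams modulo AS and IHX, with disjoint union as product.

Given a colour z and a diagram with one additional uncoloured leg ∗, the *z-link relation* says that the sum of the ways of attaching ∗ to the edge of a z-leg is zero. Let G(S) be the vector space B(S) modulo all link relations. It is graded by (e,k). Let C(S) ⊂ G(S) be the span of the connected diagrams. Write B = B(I) and G = G(I). We complete by degree when needed, and always form products in B before passing to G.

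A diagram is *full* if each of its components has legs of all n+1 colours. Let P ⊂ B be the span of the connected full diagrams. Let F ⊂ G be the span of all full diagrams, that is, the image of Sym(P).

Trees with exactly one i-leg, rooted at that leg, form the free Lie algebra on the X_j, j ≠ i. In this way λ_i(T) ∈ B.

**The Kontsevich integral.** Let Z(L) = Σ Z_{e,k}(L) ∈ G be the Kontsevich integral of the zero-framed link L, normalized so that Z(U) = 1. The invariants of degree ≤ d are exactly the functions f = W∘Z, where W is a linear functional on G that vanishes in degrees > d.

### 1.3. New results

For Brunnian T, let M(T) be the combination of full trees of degree < 2n whose part with a single i-leg agrees with λ_i(T) in these degrees, for every i. Corollary 4.2 shows that M(T) exists, is unique, and is linear in the Milnor numbers.

**Theorem A (the quadratic formula below degree 3n).** *Let f = W∘Z have degree ≤ d, where d < 3n. As T ranges over Brunnian bottom tangles, the following are equivalent.*

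*(a) f(T̂) depends only on the concordance class of T.*

*(b) f(T̂) depends only on the Milnor numbers of T.*

*(c) f(T̂) − f(U) is a quadratic form in the Milnor numbers of T of lengths n+1,…,d−n+1.*

*(d) W vanishes on F_{e,k} whenever e ≥ 1 and e > |k|−2.*

*When these hold,*

$$f(\hat T)-f(U)=\tfrac12\,W\big(M(T)^2\big).\tag{2}$$

*They hold for every f if d ≤ 2n. For each d with 2n < d < 3n, they fail for some f.*

The case d = 2n is the theorem of [HM1]. Formula (2) applies in particular to every invariant of degree < 3n that agrees on concordant Brunnian links.

The next theorem describes all the restrictions, including those not determined by Milnor numbers.

**Theorem B (structure).**

1. *For every d ≥ 1, R_d/R_{d−1} is dual to ⊕_k F_{d,k}. Moreover F_{d,k} = 0 unless min k_i ≥ 2 and d ≥ |k| − min k_i.*
2. *Suppose min k_i = 2 and d ≥ |k|−2. Put J = {i : k_i = 2} and S = I∖J. Gluing the two legs of each colour in J gives an isomorphism*
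$$F_{d,k}\;\cong\;C(S)_{d-|J|,\;k|_S}.$$
3. *For 1 ≤ d < 3n there are no other summands, so*
$$(R_d/R_{d-1})^*\;\cong\;\bigoplus_{S\subset I}\ \ \bigoplus_{\substack{k\in\mathbb Z_{\ge3}^S\\ \sum(k_i-2)\le d-2n}} C(S)_{d-n-1+|S|,\;k}.$$

For d = 2n this recovers the rational result of [HM2]. The next degree is as follows.

**Corollary.** *R_{2n+1}/R_{2n} is dual to A^c_n(∅) ⊕ K^{⊕(n+1)}, where K is the space of connected one-colour diagrams of degree n+1 with three legs, modulo AS and IHX.*

The space K vanishes for n ≤ 11 by Kneissler's computations [Kn]. Its vanishing for all n is a case of the conjecture that finite type invariants do not detect knot orientation (see [Ku]). For n = 2,…,11, the tables in [Kn] and [CDM, Ch. 7] give

$$\dim R_{2n+1}/R_{2n}=1,\,1,\,2,\,2,\,3,\,4,\,5,\,6,\,8,\,9.$$

The remaining two theorems have no bound on the degree.

**Theorem C (Milnor numbers in all degrees).** *Fix i ∈ I, and let T range over Brunnian bottom tangles.*

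1. *Z_{e,k}(T̂) = 0 for e < |k| − k_i, and*
$$\sum_k Z_{|k|-k_i,\;k}(\hat T)=\exp\lambda_i(T)\quad\text{in }G.$$
2. *For a finite type invariant f = W∘Z, the value f(T̂) depends only on w_i(T) if and only if f(T̂) = W(exp λ_i(T)) for all T.*
3. *If w_i(T) lies in the e-th term of the lower central series but not in the next, then an invariant of degree ≤ 2e distinguishes T̂ from U.*

Put τ(L) = Σ_σ μ_σ(L) t_σ, where t_σ is the tree [X_{σ(1)},[…,[X_{σ(n−1)},X_n]…]] with root coloured 0.

**Theorem D (which polynomials extend).**

1. *If f = W∘Z has degree ≤ d and agrees on link-homotopic Brunnian links, then on Brunnian links*
$$f(L)-f(U)=\sum_{r=2}^{\lfloor d/n\rfloor}\frac1{r!}\,W\big(\tau(L)^r\big).$$
2. *A polynomial in the μ_σ extends to a finite type link invariant if and only if each of its homogeneous parts does. A nonzero form of degree r extends if and only if it equals W(τ^r) for some W. The least degree of an extension is then rn.*
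3. *No nonzero linear form in the μ_σ extends, in any degree. A quadratic form that extends in some degree already extends in degree 2n. For n ≥ 3, μ_σ² does not extend.*

Section 7 also weakens the Brunnian hypothesis in degree 2n.

We do not treat torsion-valued invariants. For d ≥ 3n we do not simplify the summands F_{d,k} with all k_i ≥ 3.

## 2. Background

We use the combinatorial Kontsevich integral of parenthesized framed tangles [LM1, LM2]. It is functorial and group-like, and it commutes with deleting components.

For a bottom tangle we take the zero framing and bracket the two feet of each arc together. We divide by ν^{1/2} on each arc, where ν is the value of the unknot. For a link we divide by ν on each circle. Then the trivial bottom tangle has Z = 1, and Z(T̂) is obtained from Z(T) by closing the arcs.

Let χ be the symmetrization isomorphism from B to the space of diagrams on n+1 arcs [BN1]. It induces an isomorphism from G to the space of diagrams on n+1 circles [BGRT, §5.2]. This is how Z(L) is regarded as an element of G. The description of finite type invariants in §1.2 is the universality of Z.

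To *merge* two legs of the same colour is to join them at a new trivalent vertex carrying one leg of that colour. Let D be a diagram on arcs, with underlying coloured diagram D̄. The STU relation and induction on the number of legs give

$$\chi^{-1}(D)=\bar D+(\text{a combination of diagrams obtained from }\bar D\text{ by one or more merges}).\tag{3}$$

Since Z(T) is group-like,

$$\chi^{-1}Z(T)=\exp x(T),\qquad\text{and so}\qquad Z(\hat T)=\exp x(T)\ \text{ in }G,\tag{4}$$

where x(T) is a series of connected diagrams. If T∖T_i is trivial, deleting T_i shows that every term of x(T) has an i-leg. Hence **x(T) ∈ P when T is Brunnian**. This observation is from [HM2].

A string link becomes a bottom tangle when its upper endpoints are led down behind it. This standard bijection preserves triviality, deletion of components, concordance and closure. It is given by composition with fixed tangles. It therefore changes Z by a fixed linear map, which sends 1 to 1, preserves leading terms, and preserves the span of the diagrams with a cycle. We may thus use the following two results for bottom tangles.

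- Every Brunnian link is the closure of a Brunnian string link [H, Proposition 12].
- The Kontsevich integral of a string link, modulo diagrams with a cycle, is a concordance invariant [HaMa]. Hence the tree part of x(T) is a concordance invariant.

We also use two classical facts. Milnor numbers of string links are concordance invariants, by Stallings' theorem. Two Brunnian links are link-homotopic if and only if their μ_σ agree [Mi].

## 3. Full diagrams modulo link relations

### 3.1. Marks

Let D have no i-legs. To *put the mark i* on an edge is to cut the edge and colour both new ends i.

A mark next to a trivalent vertex may be moved to either of the other half-edges at that vertex without changing the class in G. To see this, let the half-edges be α, β, γ. Detach γ and call its end ∗, then put the mark on the edge αβ. The resulting i-link relation has two terms. By AS, it says that the mark on α equals the mark on β. This is the sliding rule of [HM2].

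Conversely, on diagrams with exactly two i-legs, let gl_i glue these legs together. We set gl_i = 0 if they are the two ends of a single edge. This map respects AS, IHX and the link relations of the other colours. It kills i-link relations, because their two terms cancel by AS after gluing.

**Lemma 3.1.** *Let S and J be disjoint, and suppose v = 2e − |k| > 0. For a connected diagram Γ of type (e,k) with colours in S, let Γ^J be the result of putting each mark of J once on Γ. The class of Γ^J is independent of the positions of the marks. The rule Γ ↦ Γ^J defines a linear map C(S)_{e,k} → G(S∪J), with left inverse gl_J = ∏_{i∈J} gl_i.*

*Proof.* The number v counts trivalent vertices, so every edge of Γ has a trivalent end. Marks on one edge can be reordered by using the other two half-edges at that end. Since Γ is connected, sliding relates any two placements.

It remains to show that relations among connected diagrams are respected. Such relations may be consequences of link relations that involve disconnected diagrams. So, for an arbitrary diagram D without i-legs, define

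$$\partial_iD=\sum_u\ (D\text{ with the mark }i\text{ next to }u),$$

where u runs over the trivalent vertices. By the sliding rule, each term is well defined. The map ∂_i clearly respects AS.

In an IHX relation, a mark next to either of the two vertices involved can be slid to one fixed external edge in all three terms. Marks at other vertices do not interfere. So ∂_i respects IHX.

In a link relation, all terms have the same old vertices and one new vertex. Marking next to a fixed old vertex gives a link relation. At the new vertex, put the mark on the edge of ∗ in every term; this also gives a link relation.

Thus ∂_i is well defined modulo all relations. For connected Γ we have (∏_{i∈J} ∂_i)Γ = v^{|J|} Γ^J. Hence Γ ↦ Γ^J is well defined on C(S)_{e,k}. Finally, gl_J(Γ^J) = Γ. ∎

### 3.2. Moving a leg

**Lemma 3.2.** *Suppose that a diagram has at least two z-legs, all on one component A. Let ε be a leg of A of another colour. Modulo AS, IHX and z-link relations, A can be replaced by a combination of connected diagrams with the same legs and degree, in each of which ε and a z-leg meet at a trivalent vertex.*

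*Proof.* Cut the edges of A outside a spanning tree, and remember how to reglue them. Root the resulting tree at ε and treat its other ends as distinct letters. Fix a z-leg ℓ. By AS and IHX, the tree is a combination of monomials

$$[h_1,[h_2,\dots,[h_q,\ell]\dots]].$$

In such a monomial, let h_p be the first z-leg among the h's. It exists because there are at least two z-legs. If p = 1, we are done.

Otherwise remove h = h_{p−1} from the monomial. Consider the sum of the monomials obtained by replacing one z-leg z′ by [h,z′]. After regluing, this sum is a z-link relation, because every z-leg lies on A. All its terms are connected.

The term z′ = h_p contributes the original monomial minus the monomial with h and h_p exchanged. Each other term expands into monomials in which h occurs after h_p. So the original monomial is a combination of monomials whose first z-leg is in position p−1. Induct on p. ∎

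**Corollary 3.3.** *Let D be a connected diagram with a cycle and with individually labelled legs, and let ε be a leg. Modulo AS and IHX, D is a combination of connected diagrams in which the vertex next to ε lies on a cycle.*

*Proof.* Put a mark of a new colour z on an edge of a cycle. Apply Lemma 3.2, and then gl_z. ∎

### 3.3. The spaces F_{e,k}

**Proposition 3.4.** *Let e ≥ 1.*

1. *F_{e,k} = 0 unless min k_i ≥ 2 and e ≥ |k| − min k_i.*
2. *If e < 3n and F_{e,k} ≠ 0, then min k_i = 2.*
3. *Suppose min k_i = 2 and e ≥ |k|−2, and define J and S as in Theorem B. Then gl_J maps F_{e,k} isomorphically onto C(S)_{e−|J|, k|_S}. Moreover, F_{e,k} is spanned by full diagrams with exactly two components.*

*Proof.* (1) A full diagram has at most min k_i components, so equation (1) gives the inequality. If k_i = 1, the i-leg is attached to a trivalent vertex, since its component has at least three legs. The diagram is then an i-link relation with a single term, so it vanishes.

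(2) Each full component has degree at least n, so there are at most two components. By equation (1), |k| ≤ e+2 < 3(n+1). Hence some k_i ≤ 2.

(3) The number of trivalent vertices is 2e − |k| ≥ |k| − 4 > 0, so Lemma 3.1 applies.

A full diagram D of type (e,k) has one or two components. If it has two, each has one leg of every colour in J. In both cases gl_J D is connected and D = (gl_J D)^J. Thus F_{e,k} lies in the image of the injective map Γ ↦ Γ^J.

It remains to write each Γ^J as a combination of full diagrams with two components. By equation (1), the first Betti number of Γ is

$$(e-|J|)-(|k|-2|J|)+1\ \ge\ |J|-1.$$

Choose i ∈ J. Put the marks of J∖{i} on distinct edges outside a spanning tree. The diagram stays connected, and every colour other than i now occurs at least twice. Put the mark i on the edge of a leg. This gives two components A and A′, each with one i-leg.

Suppose a colour z is missing from one component, say A′. Apply Lemma 3.2 to A, with ε its i-leg. In each resulting term, ε and a z-leg meet at a vertex. Slide the mark i to the third half-edge at that vertex.

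This transfers the vertex and that one z-leg from A to A′. Both components now contain z. The number of legs of every other colour on each component is unchanged. Repeating this for each missing colour makes both components full. ∎

**Lemma 3.5.** *Let t ∈ B be a nonzero combination of trees of one degree, each with exactly one i-leg. Then t² ≠ 0 in G. Also, A^c_e(∅) ≠ 0 for all e ≥ 1.*

*Proof.* Give 𝔲(N) a positive definite invariant form. Its weight system maps B multiplicatively to real polynomial functions of (Y_0,…,Y_n) ∈ 𝔲(N)^{n+1}.

A z-link relation maps to a sum of derivatives of polynomials along vector fields Y_z ↦ [u,Y_z], with u constant. These fields preserve the Gaussian measure. So Gaussian integration defines a functional on G.

The function attached to t is ±⟨Y_i, t(Y)⟩, where t is read as a Lie polynomial. It is nonzero for large N, since no nonzero noncommutative polynomial vanishes on all matrix algebras. Its square therefore has positive integral.

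For the last claim, insert e−1 bubbles into an edge of the theta graph. The 𝔰𝔬(3) weight of the result is nonzero. ∎

## 4. Trees and longitudes

The next proposition is a form of the Habegger–Masbaum correspondence between trees and Milnor numbers [HaMa]. For bottom tangles with a trivial subtangle, it takes an explicit form with no associator corrections. Step 1 follows the idea of [BN2].

We read paths from left to right. We fix the sign in the identification of rooted trees with Lie monomials so that STU on the i-th arc reads ab − ba = [a,b].

For a diagram D, put

$$s(D)=\deg D-\#\{\text{legs of colour}\ne i\}.$$

This is additive under disjoint union. For connected D it equals b + k_i − 1. So a connected diagram has s ≥ −1. If it has an i-leg, then s ≥ 0, with equality exactly for trees with one i-leg.

**Proposition 4.1.** *If T∖T_i is trivial, then the part x^{(i)}(T) of x(T) consisting of trees with exactly one i-leg equals λ_i(T).*

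*Proof.* **Step 1: x^{(i)}(T) depends only on w_i(T).**

A merge within one component does not decrease s. A merge of two components with values s_1 and s_2 gives s_1+s_2+1 if the merged colour is not i. If the merged colour is i, it gives s_1+s_2, and in that case s_1, s_2 ≥ 0. Hence merges preserve the property of having a component with s ≥ 1.

Change a self-crossing of T_i. The resulting change in Z(T), including the framing correction, is a series of diagrams that each contain a chord with both ends on the i-th arc. Such a chord has s = 1.

By (3), the change in exp x(T) lies in the ideal generated by the connected diagrams with s ≥ 1. So x^{(i)}(T) is unchanged. Homotopic arcs in the complement of T∖T_i differ by isotopies and self-crossing changes, which proves Step 1.

**Step 2: multiplicativity.**

Let p be the initial foot of T_i. For j ≠ i, let b_j be the pure braid on the feet in which p travels once around y_j and the other feet stay fixed. For a word w, let b(w) be the corresponding product of braids, read from bottom to top. Let T(w) be the trivial bottom tangle placed on top of b(w). Then w_i(T(w)) = w.

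The series log Z(b_j) lies in the Lie algebra of horizontal chords, and it is killed by deleting the strand p. The kernel of this deletion is the Lie subalgebra generated by the chords t_{pq}. Thus Z(b(w)) is a power series in the t_{pq}, multiplicative in w.

Define a substitution φ as follows. If q is a foot of T_j with j ≠ i, put φ(t_{pq}) = ±X_j, with the sign given by the orientation at q. If q is the other foot of T_i, put φ(t_{pq}) = 0.

Cap off a monomial u in the t_{pq}, and work modulo diagrams of total value s ≥ 1. By (3), χ and χ^{-1} respect this reduction. A monomial containing a chord to the other foot of T_i vanishes. Legs on the arcs j ≠ i commute, since STU on those arcs raises s. On the i-th arc, STU is the defining relation of the enveloping algebra ℚ⟨X⟩ of the free Lie algebra.

Consequently the s = 0 part of χ^{-1}(u) is sym^{-1}(φ(u)), where sym: Sym(Lie) → ℚ⟨X⟩ is the Poincaré–Birkhoff–Witt isomorphism. Now sym takes the commutative exponential of a Lie series to its associative exponential. Hence

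$$\exp x^{(i)}(T(w))=\varphi\big(Z(b(w))\big)\quad\text{in }\mathbb Q\langle\langle X\rangle\rangle.$$

The left side is therefore multiplicative in w.

**Step 3: generators.**

In T(y_j), the arcs other than T_i and T_j can be shrunk to small caps at the bottom. With our normalization they carry no legs. So x^{(i)}(T(y_j)) is a Lie series in X_j alone, hence a multiple of X_j. Its coefficient is the linking number, which is 1.

The homomorphism in Step 2 is therefore E. Together with Step 1, this proves the proposition. ∎

**Corollary 4.2.** *Let T be Brunnian. The tree part of x(T) in degrees < 2n is M(T). Its part of degree e is linear in the Milnor numbers of lengths n+1,…,e+1. The part of x(T) of degree n is τ(T̂).*

*Proof.* A full tree of degree < 2n has at most 2n legs, so some colour occurs exactly once. Proposition 4.1 now gives the existence and uniqueness of M(T), and the first assertion.

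The series λ_i(T) starts in degree n or higher, because its trees are full. So λ_i(T) = E(w_i) − 1 in degrees < 2n. The right side is obtained from the Magnus expansion by the substitution X_j ↦ e^{X_j} − 1, which gives linearity.

Finally, P in degree n has the basis t_σ. The coefficient of t_σ in λ_0 is the coefficient of the word X_{σ(1)}⋯X_{σ(n−1)}X_n, which is μ_σ. ∎

## 5. Realization

Let P^{cyc} ⊂ P be spanned by the diagrams with a cycle. Let N_i ⊂ P be spanned by P^{cyc} and the trees with at least two i-legs.

**Proposition 5.1.** *Fix d and a Brunnian bottom tangle T, and discard degrees > d. In each row of the table, the elements x(T′), for Brunnian T′ satisfying the condition, form a Zariski dense subset of x(T) + V.*

| | Condition on T′ | V |
|---|---|---|
| (i) | none | P |
| (ii) | T′ is concordant to T | P^{cyc} |
| (iii) | w_i(T′) = w_i(T) | N_i |
| (iv) | τ(T̂′) = τ(T̂) | P_{>n} |

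The proof uses two moves. The first is Stanford's insertion of braid commutators [St]. The second is a braid version of the fact that claspers with a cycle preserve concordance (compare [CT]).

*Proof.* The containments follow from §2 in rows (i) and (ii), and from §4 in rows (iii) and (iv). We prove density.

**Tree moves.** Let t be a full tree on the arcs of T, with legs 1,…,ℓ. Isotope T so that short subarcs at these legs are the parallel upward strands of a box.

Rooted at the leg ℓ, the tree is a bracketing of 1,…,ℓ−1. Let β be the same bracketing, by group commutators, of the standard pure braid generators A_{1ℓ},…,A_{ℓ−1,ℓ}. For a ∈ ℤ, insert β^a in the box to obtain T′.

Deleting any strand trivializes β. Since t is full, T′ is Brunnian. The linking numbers of β vanish, so framings are unchanged. By STU, Z(β^a) = 1 ± a t + (higher degree). Hence

$$x(T')=x(T)\pm a\,\chi^{-1}(t)+(\text{higher degree}).\tag{5}$$

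By (3), χ^{-1}(t) equals the underlying tree of t modulo P^{cyc}.

Suppose that the root ℓ and another leg q both lie on T_i. Crossing changes between the strands q and ℓ trivialize A_{qℓ}, and hence β. In that case w_i(T′) = w_i(T).

**Ribbon moves.** Near a point of T_0, present T as the band sum of T and a small split unknot O along a short band. The arc runs out along one side of the band, around O, and back along the other side.

Let t be a tree with its root on the core of the band and its other legs on T ⊔ O. Require at least one leg on each of T_1,…,T_n. Insert β^a as before, using the whole band as the ℓ-th strand.

The braid β can be drawn with only its ℓ-th strand moving. So the result T′ is another band sum of the same split union T ⊔ O. It is therefore concordant to T. It is Brunnian for the same reason as before.

Doubling the ℓ-th strand with opposite orientations gives

$$x(T')=x(T)\pm a\,\chi^{-1}(t'-t'')+(\text{higher degree}).\tag{6}$$

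Here t′ and t″ are obtained by placing the root on the 0-th arc just before O and just after O, respectively.

We claim that the elements χ^{-1}(t′−t″) span P^{cyc}. They lie in P^{cyc} by (3). Conversely, let D be a connected full diagram on the arcs that has a cycle, and choose a leg on the 0-th arc. By Corollary 3.3, we may assume that the vertex next to this leg lies on a cycle.

Apply STU at that leg. Regard one of the two new legs as a root on the band and the other as a leg on O. This writes D = ±(D_0′ − D_0″), where D_0 is connected and has smaller first Betti number.

If D_0 still has a cycle, apply Corollary 3.3 and STU at a leg on O. This lowers the Betti number, keeps the diagram connected, and adds a leg only on O. Eventually D_0 is a combination of trees of the allowed kind. The claim follows.

**Density.** Ribbon moves preserve all Milnor numbers, hence all the w_i and τ. In the four rows, use the ribbon moves together with, respectively:

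- (i) all tree moves;
- (ii) no tree moves;
- (iii) the tree moves whose root and at least one other leg lie on T_i;
- (iv) the tree moves of degree > n.

These moves preserve the condition of the row. By (5) and (6), their leading terms in degree e generate a subgroup Λ_e that spans V_e.

Let X be the set of values x(T′) in question. By iterating moves, X meets x + u + V_{>e} for every x ∈ X and every u ∈ Λ_e.

Suppose a polynomial vanishes on X + V_{>e}. Then it vanishes on X + Λ_e + V_{>e}. Since Λ_e is Zariski dense in V_e, it vanishes on X + V_{≥e}. By downward induction from e = d, a polynomial that vanishes on X vanishes on x(T) + V. ∎

## 6. Proofs of the theorems

For f = W∘Z of degree ≤ d, define a polynomial on the finite-dimensional space P_{≤d} by

$$p_W(x)=W(\exp x).$$

By (4), f(T̂) = p_W(x(T)) for every Brunnian T.

**Proof of Theorem B.** By Proposition 5.1(i), f vanishes on Brunnian links if and only if p_W = 0. The homogeneous parts of p_W are W(x^r)/r!, and the powers x^r span Sym^r(P). So p_W = 0 if and only if W vanishes on F.

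Therefore R_d ≅ (F_{≤d})^*, compatibly with increasing d. The remaining assertions follow from Proposition 3.4. In part 3, the condition d ≥ |k|−2 reads Σ_{i∈S}(k_i−2) ≤ d−2n. ∎

**Proof of the Corollary.** We have 2n+1 < 3n. In Theorem B(3), either S is empty or S is a single colour with three legs. For one colour, the link relations follow from AS and IHX, because diagrams on an arc and on a circle form the same space [BN1]. ∎

**Proof of Theorem A.** The implication (c) ⇒ (b) is clear. The implication (b) ⇒ (a) holds because Milnor numbers are concordance invariants.

Assume (a). By Proposition 5.1(ii), p_W(x(T)+y) = p_W(x(T)) for all Brunnian T and all y ∈ P^{cyc}. By Proposition 5.1(i), it follows that p_W(x+y) = p_W(x) for all x ∈ P. The part bilinear in x and y gives

$$W(xy)=0\qquad(x\in P,\ y\in P^{\rm cyc}).$$

Let 1 ≤ e ≤ d. By Proposition 3.4, F_{e,k} is spanned by products of two connected full diagrams. If e > |k|−2, equation (1) forces one of the two factors to have a cycle. This proves (d).

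Assume (d). A full diagram of degree < 3n has at most two components. Apart from the constant term, only the terms of exp x(T) with e = |k|−2 contribute to f(T̂). By equation (1), these are products of two trees.

Each of the two trees has degree at least n, hence at most d−n < 2n. Corollary 4.2 now gives both (2) and (c).

If d ≤ 2n, condition (d) is automatic, since nonzero summands of positive degree have |k|−2 ≥ 2n. If 2n < d < 3n, then

$$F_{d,(2,\dots,2)}\cong A^c_{d-n-1}(\emptyset)\neq0$$

by Proposition 3.4 and Lemma 3.5. Any W that is nonzero on this summand violates (d). ∎

**Proof of Theorem C.** (1) On diagrams of type (e,k), the grading s of §4 equals e − (|k|−k_i). Every term of x(T) has s ≥ 0, and the part with s = 0 is λ_i(T) by Proposition 4.1. Since s is additive, exp x(T) has s ≥ 0, and its part with s = 0 is exp λ_i(T). Link relations are homogeneous, so both statements pass to G.

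(2) Suppose f(T̂) depends only on w_i(T). By Proposition 5.1(iii), p_W is constant on x(T) + N_i. This affine space contains λ_i(T), so f(T̂) = W(exp λ_i(T)). The converse is immediate.

(3) The lowest term t of λ_i(T) is nonzero and has degree e. By part 1, the part of Z(T̂) with degree 2e, k_i = 2 and s = 0 is t²/2. This is nonzero by Lemma 3.5. ∎

**Proof of Theorem D.** (1) By Milnor's classification, f(T̂) depends only on τ(T̂). By Proposition 5.1(iv), f(T̂) = W(exp τ(T̂)). The linear term vanishes, since τ = 0 in G by Proposition 3.4(1). The terms with rn > d vanish by degree.

(2) The values of τ are Zariski dense in P_n by Proposition 5.1(i). So if a polynomial extends in degree d, part 1 identifies its homogeneous part of degree r with W(τ^r)/r!. This is zero when rn > d.

Conversely, Theorem C(1) gives

$$Z_{rn,(r,\dots,r)}(L)=\tau(L)^r/r!.$$

Hence every form W(τ^r) extends in degree rn.

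(3) The first two claims follow from part 2 and from τ = 0 in G.

By Theorem B(2), the class of t_σ² in G is determined by the trivalent diagram obtained by gluing equally coloured legs. That diagram does not depend on σ. So in a quadratic form that extends, all the squares μ_σ² have the same coefficient. For n ≥ 3 there is more than one σ, so a single μ_σ² does not extend. ∎

## 7. Degree 2n without the Brunnian hypothesis

For S ⊂ I, let L_S be obtained from L by replacing the components outside S with split unknots.

**Proposition 7.1.** *Suppose that the proper sublinks of L have vanishing Milnor invariants of length ≤ n+1. (They may, for example, be slice links or boundary links.) If f = W∘Z has degree ≤ 2n, then*

$$\sum_{S\subset I}(-1)^{n+1-|S|}f(L_S)=\tfrac12\,W\big(\tau(L)^2\big).$$

For Brunnian L the left side is f(L) − f(U).

*Proof.* Write L = T̂. The Milnor invariants of L vanish in lengths ≤ n, and in length n+1 whenever an index is repeated.

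By [HaMa, Theorem 6.1], if the Milnor invariants of length ≤ n vanish, then the tree part of the Kontsevich integral vanishes in positive degrees < n, and in degree n it is given by the Milnor invariants of length n+1. So the tree part of x(T) is ±τ(L) plus terms of degree > n.

The alternating sum keeps exactly those terms of exp x(T) in which every colour occurs. No component of such a term is a single edge, because n ≥ 2. So a term in which some colour occurs only once vanishes in G, as in Proposition 3.4(1).

The remaining terms have |k| ≥ 2n+2. In degree ≤ 2n, equation (1) forces at least two tree components. Each has degree at least n, so the only contribution is τ(L)²/2. ∎
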